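\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\newtheorem{rem}{Remark}[section]
\newtheorem{exm}{Example}[section]

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Pc}{\mathbb P^{\beta,T}_x}

\begin{document}

\title[Dynamical phase transition in Markov processes]{Dynamical phase transition in transient Markov processes via the occupation clock}
\author{Claude}
\date{Autonomous unpublished manuscript}

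\begin{abstract}
We identify the law of a Markov process conditioned to spend a large fraction of time in a compact set. Budway, Sasada and Shkolnikov did this for one-dimensional Brownian motion with drift and proved a dynamical phase transition, by a method that needs reversibility and a spectral gap. We remove both hypotheses and treat all irreducible strong Feller processes. The convergence holds in total variation, on time windows of length $o(T)$ at and above the critical level, and on the whole localized stretch below it. We also give a necessary and sufficient condition for the transition, and sharp large deviations in all three regimes. In particular, standard Brownian motion has the transition exactly in dimensions $d\ge5$, as predicted in the physics literature. Its switching time has $\frac32$-stable fluctuations for $d=5$ and Gaussian fluctuations for $d\ge6$.
\end{abstract}

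\maketitle

\section{Introduction}\label{sec:intro}

A transient process that must spend a fraction $\beta$ of a long time interval in a bounded set can stay near the set throughout, or it can stay for a while and then leave. Physicists predicted that it changes strategy at a critical level $\beta_c$, and they call this a \textit{dynamical phase transition}. The prediction was made for one-dimensional Brownian motion with drift in \cite{NT1}, \cite{NT2}, and for standard Brownian motion in dimensions $d\ge5$ in \cite{KKA}. Budway, Sasada and Shkolnikov \cite{BSS} recently proved the first prediction. Their method uses a self-adjoint generator whose spectrum is bounded away from zero, and they name the second prediction as a case that it is not expected to reach.

\medskip

This paper proves the second prediction as part of a theorem that needs neither reversibility nor a spectral gap. Let $X$ be a conservative Hunt process on a locally compact separable metric space $\cX$, with laws $\PP_x$ on the Skorokhod space and semigroup $(P_t)_{t\ge0}$. The following is assumed throughout.

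\begin{asmp}\label{ass}
\begin{enumerate}[(a)]
\item $P_tf$ is continuous for all $t>0$ and all bounded Borel $f$.
\item $P_t(x,O)>0$ for all $t>0$, $x\in\cX$ and non-empty open $O\subset\cX$.
\item $V:\cX\to[0,1]$ is Borel, has compact support, and is not $m$-a.e.\ constant.
\end{enumerate}
Here $m$ is any one of the measures $P_t(x,\cdot)$, $t>0$, which are all equivalent (Lemma \ref{lem:basic}).
\end{asmp}

Set
\[
L_t:=\int_0^tV(X_s)\,\dd s,\qquad A_T:=\frac{L_T}{T},\qquad \tau_\ell:=\inf\{t\ge0:\,L_t\ge\ell\}\quad(\ell>0),
\]
and let $\Pc:=\PP_x(\,\cdot\,|\,A_T\ge\beta)$. We now describe the limit objects, which are constructed in Sections \ref{sec:prelim} and \ref{sec:super}. For $\lambda\ge0$, the limit $\Lambda(\lambda):=\lim_{t\to\infty}\frac1t\log\EE_x[e^{\lambda L_t}]$ exists and does not depend on $x$. It vanishes on an interval $[0,\lambda_c]$, and on $(\lambda_c,\infty)$ it is positive and analytic with $\Lambda''>0$. Let
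\[
\beta_c:=\lim_{\lambda\downarrow\lambda_c}\Lambda'(\lambda),\qquad \beta_*:=\lim_{\lambda\to\infty}\Lambda'(\lambda).
\]
For positive $\lambda\ge\lambda_c$, the equation $h=\lambda\int_0^\infty e^{-\Lambda(\lambda)t}P_t(Vh)\,\dd t$ has a positive bounded continuous solution $h_\lambda$, unique up to a constant factor. If $\lambda_c=0$, we put $h_0:=1$. Let $\QQ^x_\lambda$ be the Markov law whose density with respect to $\PP_x$ on $[0,t]$ is
\begin{equation}\label{eq:M}
M_t:=\frac{h_\lambda(X_t)}{h_\lambda(x)}\,e^{\lambda L_t-\Lambda(\lambda)t}.
\end{equation}
If $\lambda>\lambda_c$, or if $\lambda=\lambda_c$ and $\beta_c>0$, this process has an invariant probability measure $\pi_\lambda$, and we write $\QQ_\lambda^{\pi_\lambda}$ for its stationary law. Finally, let $\cF_{[s,t]}:=\sigma(X_r:\,s\le r\le t)$ and $\cF_t:=\bigcap_{u>t}\cF_{[0,u]}$. We call $X$ \textit{transient} if the expected total time in every compact set is finite, and \textit{recurrent} otherwise.

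\begin{thm}\label{thm:main}
Fix $x\in\cX$ and $\beta\in(0,\beta_*)$. Define $\lambda$ by $\Lambda'(\lambda)=\beta$ if $\beta>\beta_c$, and let $\lambda=\lambda_c$ otherwise. Put $\tau:=\tau_{\beta T}$ and
\[
\Delta(s,t):=\sup_{E\in\cF_{[s,t]}}\big|\Pc(E)-\QQ^x_\lambda(E)\big|.
\]
Let $S=S_T\ge0$ satisfy $S/T\to0$. The following hold as $T\to\infty$.
\begin{enumerate}[(a)]
\item If $\beta>\beta_c$, then $\sup_{0\le t\le T-S-r_T}\Delta(t,t+S)\to0$ whenever $r_T\to\infty$. The law of the last window $(X_{T-S+s})_{0\le s\le S}$ is within $o(1)$ in total variation of the law with density $\big(\pi_\lambda(1/h_\lambda)\,h_\lambda(X_S)\big)^{-1}$ with respect to $\QQ_\lambda^{\pi_\lambda}$. The length $o(T)$ is optimal: for $\alpha\in(0,1)$,
\begin{equation}\label{eq:DF}
\Delta(0,\alpha T)\longrightarrow\|\mathcal N(0,1)-\mathcal N(0,1-\alpha)\|_{\mathrm{TV}}>0.
\end{equation}
\item If $\beta=\beta_c$, then $\sup_{0\le t\le\alpha T}\Delta(t,t+S)\to0$ for every $\alpha<1$.
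\item If $\beta<\beta_c$, then $\Delta(0,\alpha T)\to0$ for every $\alpha<\beta/\beta_c$. If $X$ is transient, then more precisely
\[
\sup_{0\le t\le T}\big|\Delta(0,t)-\QQ_\lambda^x(\tau\le t)\big|\longrightarrow0.
\]
\item If $\beta\le\beta_c$, then $\tau/T\to\beta/\beta_c$ in $\Pc$-probability. Given $\cF_\tau$, the conditioned process after $\tau$ has the unconditioned law $\PP_{X_\tau}$. Uniformly over $0\le t\le T-S$ and $E\in\cF_{[t,t+S]}$,
\begin{equation}\label{eq:before}
\Pc(E,\,\tau>t+S)=\QQ^x_\lambda(E)\,\Pc(\tau>t+S)+o(1).
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}[(a)]
\item The law of $(X_{t+s})_{s\ge0}$ under $\QQ^x_\lambda$ tends to $\QQ_\lambda^{\pi_\lambda}$ in total variation as $t\to\infty$. Hence \cite[Theorem 1.1]{BSS} follows on taking $X_t=x+\mu t+B_t$ on $\RR$, $V=\one_{[-1,1]}$ and $S$ fixed. Our $\Lambda$ is the function $(\Lambda-\mu^2/2)^+$ of that paper.
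\item Assumption \ref{ass}(a), (b) holds for uniformly elliptic diffusions with bounded Lipschitz coefficients, for L\'evy processes with a.e.\ positive transition densities, and for irreducible non-explosive jump chains. It also covers the conservative reversible processes in the appendix of \cite{BSS}. There the transition densities are a.e.\ positive, and $P_tf$ is continuous for bounded $f$ of compact support, so that $P_tf$ and $1-P_tf$ are both lower semicontinuous for all Borel $0\le f\le1$.
\item For $\beta>\beta_*$, the event $\{A_T\ge\beta\}$ is null for large $T$ (Lemma \ref{lem:null}). Thus the endpoint $\beta_*$ is the only fixed positive level that we do not treat.
\end{enumerate}
\end{rem}

Theorem \ref{thm:main} is a Gibbs conditioning principle. For i.i.d.\ sequences, its extension to blocks of sublinear length, together with the limit in \eqref{eq:DF}, is due to Diaconis and Freedman \cite{DF}. For Markov processes, Chetrite and Touchette \cite{ChT} identified the transform \eqref{eq:M} at the logarithmic scale. Apart from \cite{BSS}, the closest work is that of Schmidt \cite{Sch}. He proves convergence in total variation on a fixed initial window, for reversible processes and lower deviations of confining potentials, where there is no transition.

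\medskip

We say that the \textit{transition occurs} if $X$ is transient and $\beta_c>0$. (If $X$ is recurrent and $\beta_c>0$, then $\beta_c$ is simply the typical value of $A_T$.) Our second result determines when this happens. Let $H(x):=\int_0^\infty t\,P_tV(x)\,\dd t$.

\begin{thm}\label{thm:crit}
\begin{enumerate}[(a)]
\item We have $\lambda_c>0$ if and only if $X$ is transient. In that case there is a unique probability measure $\eta$ with $\eta=\lambda_cV\cdot\int_0^\infty\eta P_t\,\dd t$, and the transition occurs if and only if $\eta(H)<\infty$.
\item If $X$ is reversible with respect to a Radon measure $\nu\ne0$, the transition occurs if and only if $\int VH\,\dd\nu<\infty$. Moreover, $\beta_*=\operatorname{ess\,sup}V$, and $\pi_\lambda$ is proportional to $h_\lambda^2\,\nu$ whenever it exists.
\item If $X$ is a L\'evy process on $\RR^d$, the transition occurs if and only if
\[
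\int_0^\infty t\,\PP_0(|X_t|\le1)\,\dd t<\infty.
\]
\end{enumerate}
\end{thm}

The condition in (c) is known as strong transience \cite{SW}. For the function $\Lambda$ alone, this threshold is known in important cases. Cranston, Koralov, Molchanov and Vainberg \cite{CKMV} show that for standard Brownian motion and smooth $V$, the function $\Lambda$ has a corner exactly when $d\ge5$. See \cite{TT} for stable processes and \cite{CT} for large deviation principles for symmetric processes. Linear pieces of rate functions also arise in renewal models, where they reflect one long excursion \cite{GH}.

\medskip

For Brownian motion we can also resolve the path near the switching time. For $\gamma\in(1,2]$, let $F_\gamma$ be the stable distribution function with $\int e^{-\theta w}\,\dd F_\gamma(w)=e^{\theta^\gamma}$, $\theta\ge0$. It satisfies $F_\gamma(0)=1/\gamma$ (see \cite[Section VIII.1]{Ber}).

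\begin{thm}\label{thm:BM}
Let $X_t=x+\mu t+B_t$ be a Brownian motion with drift $\mu\in\RR^d$, and let $\phi_\lambda(y):=e^{\mu\cdot y}h_\lambda(y)$. Then $\QQ^x_\lambda$ is the law of the diffusion $\dd Y_t=\nabla\log\phi_\lambda(Y_t)\,\dd t+\dd B_t$, $Y_0=x$. The transition occurs if and only if $\mu\ne0$ or $d\ge5$. In that case there is a constant $\kappa=\kappa(d,\mu,V)>0$ such that, with
\[
(\gamma,a_\ell):=\begin{cases}
(\tfrac32,\ \kappa\,\ell^{2/3})&\text{if }\mu=0,\ d=5,\\
(2,\ \kappa\sqrt{\ell\log\ell}\,)&\text{if }\mu=0,\ d=6,\\
(2,\ \kappa\sqrt\ell\,)&\text{if }\mu\ne0\text{ or }d\ge7,
\end{cases}
\]
the following hold for $w\in\RR$ and $t:=(\beta/\beta_c)T+w\,a_{\beta T}$.
\begin{enumerate}[(a)]
\item Under $\QQ^x_{\lambda_c}$ and under $\QQ_{\lambda_c}^{\pi_{\lambda_c}}$, the law of $(\tau_\ell-\ell/\beta_c)/a_\ell$ tends to $F_\gamma$ as $\ell\to\infty$.
\item If $\beta=\beta_c$ and $w\le0$, then $\Pc(\tau\le t)\to\gamma F_\gamma(w)$.
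\item If $\beta\in(0,\beta_c)$, then $\Pc(\tau\le t)$ and $\Delta(0,t)$ both tend to $F_\gamma(w)$. For fixed $S$, the law of $(X_{t+s}-X_t)_{0\le s\le S}$ under $\Pc$ tends in total variation to the law of $(X_s-X_0)_{0\le s\le S}$ under the mixture
\[
(1-F_\gamma(w))\,\QQ_{\lambda_c}^{\pi_{\lambda_c}}+F_\gamma(w)\,\PP_0.
\]
\end{enumerate}
\end{thm}

The choice $w=0$ in (c) is the time $\alpha=\beta/\beta_c$, which \cite[Theorem 1.1]{BSS} omits. At that time the path is still localized with probability $\frac13$ if $\mu=0$ and $d=5$, and with probability $\frac12$ in all other cases.

\medskip

Conditioning on a rare event requires its probability up to a factor $1+o(1)$. This is supplied by our last main result.

\begin{thm}\label{thm:sharp}
\begin{enumerate}[(a)]
\item Let $\beta\in(\beta_c,\beta_*)$ and $\Lambda'(\lambda)=\beta$. As $T\to\infty$, uniformly over $x\in\cX$ and $y\in\RR$,
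\[
\PP_x(L_T\ge\beta T+y)=\frac{e^{-T(\lambda\beta-\Lambda(\lambda))-\lambda y}}{\Lambda(\lambda)\sqrt{2\pi T\Lambda''(\lambda)}}\Big(h_\lambda(x)\,\pi_\lambda\Big(\frac V{h_\lambda}\Big)\,e^{-\frac{y^2}{2\Lambda''(\lambda)T}}+o(1)\Big).
\]
\item Let $\beta_c>0$ and $\lambda=\lambda_c$. As $\ell\to\infty$, uniformly over $T>0$ and over $x$ in compact sets,
\[
\PP_x(L_T\ge\ell)=\frac{h_\lambda(x)}{\beta_c}\,\pi_\lambda\Big(\frac V{h_\lambda}\Big)\,e^{-\lambda\ell}\,\big(\QQ_\lambda^{\pi_\lambda}(L_T\ge\ell)+o(1)\big).
\]
\item In the setting of (b), $\QQ_\lambda^{\pi_\lambda}(L_T\ge\ell)\to1$ if $\limsup\ell/T<\beta_c$, and
\[
\liminf_{T\to\infty}\QQ_\lambda^{\pi_\lambda}(L_T\ge\beta_cT)\ge\frac1{3600}.
\]
\end{enumerate}
\end{thm}

\begin{rem}
Together with Theorem \ref{thm:BM}(a), this contains \cite[Theorem 1.3]{BSS}. For the unit ball in $\RR^5$ it gives $\PP_0(A_T\ge\beta)\sim2e^{-\pi^2\beta T/2}$ if $0<\beta<\frac13$, and $\PP_0(A_T\ge\frac13)\sim\frac43e^{-\pi^2T/6}$ (Example \ref{ex:ball}). The constant in (c) is not optimized. If $\ell/T$ approaches $\beta_c$ from above so slowly that $\QQ_\lambda^{\pi_\lambda}(L_T\ge\ell)\to0$, then (b) is only an upper bound.
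\end{rem}

Let us explain the main ideas. For standard Brownian motion in $d\ge5$, the top eigenvalue of $\frac12\nabla^2+\lambda_cV$ lies at the edge of the essential spectrum, so it cannot be perturbed analytically. We therefore run the process in the clock $L$ and use $\{L_T\ge\ell\}=\{\tau_\ell\le T\}$. In this clock the process lives on a compact set, and its Green operator is compact however slowly $X$ escapes. This is the classical Birman--Schwinger operator, which is also central in \cite{CKMV}. Its top eigenvalue governs the event $\{\tau_\ell<\infty\}$, and conditioning on that event produces $\QQ^x_{\lambda_c}$ almost up to time $\tau_\ell$. For $\beta<\beta_c$, the further constraint $\tau_{\beta T}\le T$ is then typical.

At $\beta=\beta_c$ the constraint matters, and we have neither a second moment nor a limit law at our disposal. Two estimates replace them. The first is Theorem \ref{thm:sharp}(c), an asymptotic Markovian relative of Feige's inequality \cite{Fei}. The second shows that the constraint is almost independent of every window of length $o(T)$. For $\beta>\beta_c$ we use the Nagaev--Guivarc'h spectral method (see \cite{HH}), as do \cite{KM}, \cite{BSS} and \cite{Sch}. We apply it on bounded functions, where no symmetry is needed.

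\medskip

Section \ref{sec:prelim} constructs $h_\lambda$ and studies the transformed processes. Theorem \ref{thm:sharp} is proved in Sections \ref{sec:super} and \ref{sec:sub}, Theorem \ref{thm:main} in Section \ref{sec:main}, and Theorems \ref{thm:crit} and \ref{thm:BM} in Section \ref{sec:crit}. Section \ref{sec:cor} collects further consequences.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions and results}

Let $B_b$ be the space of bounded complex Borel functions on $\cX$. We write $\|\cdot\|$ for supremum norms and the associated operator norms, and $\|\cdot\|_{\mathrm{TV}}$ for the supremum over events. Expectations under a measure $\QQ$ are written $\QQ[\,\cdot\,]$. Positive constants $c,C$ may change from line to line. We use five standard results.

\begin{enumerate}
\item[(F1)] The product of two strong Feller Markov kernels is continuous in total variation as a function of the starting point \cite[Chapter 1, \S5]{Rev}.
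\item[(F2)] (Krein--Rutman \cite[Theorem 19.3]{Dei}.) Let $K$ be compact. If a compact operator on $C(K)$ maps every non-zero $f\ge0$ to a strictly positive function, then its spectral radius is a positive, algebraically simple eigenvalue. It has a strictly positive eigenfunction and a positive left eigenmeasure.
\item[(F3)] An isolated, algebraically simple eigenvalue of a bounded operator and its Riesz projection depend analytically on the operator, and the rest of the spectrum is upper semicontinuous. If $U'$ is compact, the spectrum of $U+U'$ in $\{|\zeta|>\|U\|\}$ consists of isolated eigenvalues of finite algebraic multiplicity \cite[Chapters IV, VII]{Kat}.
\item[(F4)] (Doob, see \cite{KS}.) If the transition probabilities of a Markov process at positive times are all equivalent and $\pi$ is an invariant probability measure, then they converge to $\pi$ in total variation from every starting point.
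\item[(F5)] If $\EE[e^{-\theta Y_n}]\to\EE[e^{-\theta Y}]<\infty$ for all $\theta>0$, then $Y_n\to Y$ in law \cite{MRS}.
\end{enumerate}

Let $\mathcal T$ be the class of real functions $g(y)=\int\widehat g(\xi)e^{i\xi y}\,\dd\xi$ with $\widehat g\in C_c(\RR)$ and $|g(y)|\le C/(1+y^2)$.

\begin{lemma}\label{lem:sandwich}
Let $f(y)=e^{-\lambda y}\one_{\{y\ge0\}}$ with $\lambda>0$, or let $f$ be the indicator of a compact interval. Then there are $g_\pm\in\mathcal T$ with $g_-\le f\le g_+$ and $\int(g_+-g_-)$ arbitrarily small.
\end{lemma}

\begin{proof}
Choose Schwartz functions $s_-\le f\le s_+$ with $\int(s_+-s_-)<\varepsilon$. The function $u(y):=\frac{\sin^2y}{y^2}+\frac{\sin^2(y+1)}{(y+1)^2}$ lies in $\mathcal T$ and is comparable to $(1+y^2)^{-1}$. Functions with Fourier transform in $C_c^\infty$ are dense in the Schwartz space, so there are $\tilde s_\pm\in\mathcal T$ with $|\tilde s_\pm-s_\pm|\le\varepsilon u$. Take $g_\pm:=\tilde s_\pm\pm\varepsilon u$.
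\end{proof}

Let $K$ be the support of the measure $Vm$. It is compact and non-empty. Replacing $V$ by $V\one_K$ almost surely does not change $L$, so we assume that $V=0$ off $K$. Put $\tau_0:=\inf\{t:L_t>0\}$. By right-continuity, $X$ is in $K$ at the times $\inf\{t:L_t>\ell'\}$ when they are finite. These times increase to $\tau_\ell$ as $\ell'\uparrow\ell$, so quasi-left-continuity gives
\begin{equation}\label{eq:inK}
X_{\tau_\ell}\in K\quad\text{a.s. on }\{\tau_\ell<\infty\},\qquad\ell\ge0.
\end{equation}
For $z\in\mathbb C$ and $q\ge0$, define $P^z_tf(x):=\EE_x[e^{zL_t}f(X_t)]$ and $G_q:=\int_0^\infty e^{-qt}P_t\,\dd t$. Differentiating $e^{z(L_t-L_s)}$ and $e^{zL_s}$ in $s$ gives the Duhamel formulas
\begin{equation}\label{eq:duh}
P_t^zf-P_tf=z\int_0^tP_{t-s}(VP^z_sf)\,\dd s=z\int_0^tP^z_{t-s}(VP_sf)\,\dd s.
\end{equation}

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\item The measures $P_t(x,\cdot)$, $t>0$, $x\in\cX$, are equivalent.
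\item For $t>0$, the operator $P_t^z$ maps the unit ball of $B_b$ to an equicontinuous family.
\item If $X$ is recurrent, then $L_\infty=\infty$ a.s.\ under every $\PP_x$. If $X$ is transient, then $G_0\one_{K'}$ is bounded for every compact $K'$.
\item For $\xi\in\RR\setminus\{0\}$ and $y\in\cX$, there is no Borel $f$ with $e^{i\xi L_1}=f(X_1)$ $\PP_y$-a.s.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{(a).} Suppose that $P_t(x,D)>0$, and let $0<s<\min(t,t')$. The function $P_s(\cdot,D)$ is continuous and not identically zero. Hence $P_{t'}(x',D)>0$ for all $x'$.

\smallskip
\noindent\textit{(b).} By (F1) the claim holds for $P_\varepsilon P^z_{t-\varepsilon}$, which tends to $P^z_t$ in norm as $\varepsilon\downarrow0$.

\smallskip
\noindent\textit{(c).} The function $g(x):=\EE_x[e^{-L_\infty}]$ satisfies $g=P_1^zg$ with $z=-1$. It is therefore continuous, and either zero or everywhere positive. If $g=0$, then $L_\infty=\infty$ a.s., and $X$ is recurrent. Otherwise $g\ge c>0$ on $K$, hence on $\cX$ by the strong Markov property at $\tau_0$. If $e^{-\ell}=c/2$, this forces $\PP_x(\tau_\ell<\infty)\le1-c/2$ for all $x$. Iterating, $\PP_x(\tau_{n\ell}<\infty)\le(1-c/2)^n$, so $G_0V$ is bounded. Since $P_1V$ is positive and continuous, $G_0\one_{K'}\le CG_0P_1V\le CG_0V$, and $X$ is transient.

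\smallskip
\noindent\textit{(d).} Suppose that $f$ exists. We may take $|f|=1$. For $s\in(0,1)$, conditioning on $\cF_s$ gives $e^{i\xi L_s}=f_s(X_s)$, where $f_s:=P^{-i\xi}_{1-s}f$ is continuous. For $s<s'<1$, the law of $(X_s,X_{s'})$ has full support, so
\[
|f_{s'}(x')-f_s(x)|\le|\xi|(s'-s),\qquad x,x'\in\cX.
\]
Letting $s'\downarrow s$ shows that $f_s$ is constant. As $0\le L_s\le s$, it follows that $L_s$ is deterministic for all $s<\min(1,2\pi/|\xi|)$. Then $V(X_s)$ is deterministic for almost every such $s$, contrary to Assumption \ref{ass}(c).
\end{proof}

\subsection{Spectral theory in the occupation clock}

In this clock the natural parameter is $q=\Lambda(\lambda)$, so we first construct the inverse $\psi$ of $\Lambda$.

\begin{prop}\label{prop:ground}
There are numbers $\psi(q)\ge0$ and positive bounded continuous functions $h^{(q)}$, $q\ge0$, with the following properties.
\begin{enumerate}[(a)]
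\item The process $h^{(q)}(X_t)\,e^{\psi(q)L_t-qt}$ is a martingale under each $\PP_x$, and
\begin{equation}\label{eq:stopped}
\EE_x\big[e^{-q\tau_\ell}h^{(q)}(X_{\tau_\ell});\,\tau_\ell<\infty\big]=e^{-\psi(q)\ell}\,h^{(q)}(x),\qquad\ell\ge0.
\end{equation}
\item The maps $q\mapsto\psi(q)$ and $q\mapsto h^{(q)}|_K\in C(K)$ are continuous on $[0,\infty)$ and analytic on $(0,\infty)$. Moreover, $\psi(0)>0$ if and only if $X$ is transient.
\item The function $\psi$ is concave, with $\psi'\ge1$.
\item For $q>0$, we have $P_t^{\psi(q)}1\le1+C_q\,e^{qt}h^{(q)}$ for all $t\ge0$, and $\Lambda(\psi(q))=q$.
\end{enumerate}
\end{prop}

\begin{proof}
\textit{Step 1.} Let $q>0$, or let $q=0$ and $X$ be transient. Define $\cB_qf:=G_q(Vf)|_K$ for $f\in C(K)$. We have $\|G_q(Vf)-e^{-q\varepsilon}P_\varepsilon G_q(Vf)\|\le\varepsilon\|f\|$ for every bounded Borel $f$. By Lemma \ref{lem:basic}(b), $G_q(Vf)$ is thus continuous and $\cB_q$ is compact. By the choice of $K$, (F2) applies. Let $1/\psi(q)$ be the spectral radius of $\cB_q$, and let $h^{(q)}$ be the positive eigenfunction that equals $1$ at a fixed point of $K$. We extend it to $\cX$ by
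\[
h^{(q)}=\psi(q)\,G_q(Vh^{(q)}).
\]
For recurrent $X$ we set $\psi(0):=0$ and $h^{(0)}:=1$, in which case (a) is trivial.

\medskip
\noindent\textit{Step 2.} Suppose that $g\in B_b$ and $z\in\mathbb C$ satisfy $g=zG_q(Vg)$. Then $N_t:=e^{-qt}g(X_t)+z\int_0^te^{-qs}g(X_s)\,\dd L_s$ is a martingale. Integration by parts shows that
\begin{equation}\label{eq:mart}
e^{zL_t-qt}g(X_t)=g(X_0)+\int_0^te^{zL_s}\,\dd N_s\quad\text{is a martingale.}
\end{equation}
Next, let $u(\ell)$ be the left-hand side of \eqref{eq:stopped}. The strong Markov property and a change of variables give
\[
u(\ell)=\psi(q)\,\EE_x\Big[\int_{\tau_\ell}^\infty e^{-qt}h^{(q)}(X_t)\,\dd L_t\Big]=\psi(q)\int_\ell^\infty u(\ell')\,\dd\ell',\qquad u(0)=h^{(q)}(x).
\]
This proves (a).

\medskip
\noindent\textit{Step 3.} The map $q\mapsto\cB_q$ is analytic on $(0,\infty)$. If $X$ is transient, then $\|\cB_0-\cB_q\|=\max_K(G_0V-G_qV)\to0$ as $q\downarrow0$, by Dini's theorem. So (F3) gives (b), except for continuity at $0$ in the recurrent case.

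In that case $G_qV\uparrow\infty$, uniformly on $K$, so $\psi(q)\le1/\min_KG_qV\to0$. Let $f_q:=h^{(q)}/\max_Kh^{(q)}$. Then $f_q\le1$ on $\cX$ by \eqref{eq:stopped} with $\ell=0$, and $f_q=e^{-q}P_1^{\psi(q)}f_q=P_1f_q+o(1)$ uniformly. By Lemma \ref{lem:basic}(b), every sequence $q\to0$ has a subsequence along which $f_q$ converges locally uniformly. The limit $f$ is continuous, satisfies $f=P_1f\le1$, and equals $1$ somewhere. Hence $f=1$ by Assumption \ref{ass}(b), and $h^{(q)}\to1$ in $C(K)$.

\medskip
\noindent\textit{Step 4.} By \eqref{eq:inK} and \eqref{eq:stopped}, $\psi(q)=-\lim_{\ell\to\infty}\frac1\ell\log\EE_x[e^{-q\tau_\ell};\tau_\ell<\infty]$. H\"older's inequality and $\tau_\ell\ge\ell$ give (c). The inequality in (d) follows from the second formula in \eqref{eq:duh} with $f=1$, since $V\le Ch^{(q)}$ and $P_s^{\psi(q)}h^{(q)}=e^{qs}h^{(q)}$. Also $P_t^{\psi(q)}1\ge e^{qt}h^{(q)}/\|h^{(q)}\|$, so $\Lambda(\psi(q))=q$.
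\end{proof}

By monotonicity, $\Lambda=0$ on $[0,\psi(0)]$. Thus
\[
\lambda_c=\psi(0),\qquad\beta_c=1/\psi'(0),\qquad h_\lambda=h^{(\Lambda(\lambda))},
\]
where $\psi'(0)\in[1,\infty]$ is the right derivative.

\subsection{The transformed processes}

Fix $\lambda\ge\lambda_c$, let $q:=\Lambda(\lambda)$, and drop $\lambda$ from $h_\lambda$, $\QQ_\lambda^x$ and $\pi_\lambda$. The multiplicative martingale \eqref{eq:M} defines a strong Markov family $(\QQ^x)$ with semigroup $Q_tf=e^{-qt}h^{-1}P_t^\lambda(hf)$. This semigroup is strong Feller, and $Q_t(x,\cdot)$ is equivalent to $m$. By \eqref{eq:stopped}, $\tau_\ell<\infty$ holds $\QQ^x$-a.s. Optional stopping gives
\begin{equation}\label{eq:com}
\PP_x(E,\,\tau_\ell<\infty)=h(x)\,e^{-\lambda\ell}\,\QQ^x\big[e^{q\tau_\ell}/h(X_{\tau_\ell});\,E\big],\qquad E\in\cF_{\tau_\ell}.
\end{equation}
Combining this with \eqref{eq:stopped} at $q+s$, we obtain for $s\ge0$
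\begin{equation}\label{eq:lap}
\QQ^x\Big[e^{-s\tau_\ell}\,\frac{h^{(q+s)}}{h}(X_{\tau_\ell})\Big]=\frac{h^{(q+s)}}{h}(x)\,e^{-\ell(\psi(q+s)-\psi(q))}.
\end{equation}

\begin{prop}\label{prop:erg}
The semigroup $(Q_t)$ has an invariant probability measure $\pi$ if and only if $\psi'(q)<\infty$. In that case $\pi$ is equivalent to $m$, $\pi(V)=1/\psi'(q)$, and
\[
\delta_t(x):=\|Q_t(x,\cdot)-\pi\|_{\mathrm{TV}}\downarrow0\quad\text{locally uniformly in }x.
\]
Moreover, $\frac1t\int_0^tf(X_s)\,\dd s\to\pi(f)$ holds $\QQ^x$-a.s.\ for all $x\in\cX$ and $f\in B_b$.
\end{prop}

\begin{proof}
Take $x\in K$ and $s=\theta/\ell$ in \eqref{eq:lap}. By Proposition \ref{prop:ground}(b), $\QQ^x[e^{-\theta\tau_\ell/\ell}]\to e^{-\theta\psi'(q)}$ for $\theta>0$. Hence $\tau_\ell/\ell\to\psi'(q)$ and $L_t/t\to1/\psi'(q)$ in probability.

If $\psi'(q)<\infty$, a vague limit point $\pi'$ of $\frac1t\int_0^tQ_s(x,\cdot)\,\dd s$ therefore has $\pi'(K)>0$. For $0\le f\in C_c(\cX)$, the function $Q_rf$ is continuous and non-negative, so $\pi'(Q_rf)\le\pi'(f)$. The measures $\pi'Q_r$ and $\pi'$ have the same finite mass, so they are equal. We normalize $\pi'$ to get $\pi$.

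Conversely, suppose that $\pi$ exists. Then $\pi=\pi Q_1$ is equivalent to $m$. The functions $\delta_t$ are continuous by (F1) and decrease to $0$ by (F4), so Dini's theorem applies. In particular $\QQ^\pi$ is mixing. Birkhoff's theorem passes from $\QQ^\pi$ to each $\QQ^x$, because it concerns a shift-invariant event. Taking $f=V$ gives $1/\psi'(q)=\pi(V)>0$.
\end{proof}

In the next two lemmas we assume that $\pi$ exists.

\begin{lemma}\label{lem:anti}
Let $a>0$. As $T\to\infty$, uniformly over $\ell\in\RR$ and over $x$ in compact sets,
\begin{gather*}
\QQ^\pi(|L_T-\ell|\le a)\to0,\qquad\QQ^x(|L_T-\ell|\le a)\to0,\\
\QQ^x(L_T\ge\ell)-\QQ^\pi(L_T\ge\ell)\to0.
\end{gather*}
\end{lemma}

\begin{proof}
For $\xi\ne0$, let $\chi(X_0,X_1):=|\QQ^\pi[e^{i\xi L_1}\,|\,X_0,X_1]|$. By Lemma \ref{lem:basic}(d), $\chi<1$ with positive probability. Given the positions at integer times, the pieces of path between them are independent. Hence, by the ergodic theorem,
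\[
|\QQ^\pi[e^{i\xi L_T}]|\le\QQ^\pi\Big[\prod_{1\le j\le T}\chi(X_{j-1},X_j)\Big]\longrightarrow0.
\]
If $g\in\mathcal T$ and $g\ge\one_{[-a,a]}$, then $\QQ^\pi(|L_T-\ell|\le a)\le\int|\widehat g(\xi)|\,|\QQ^\pi[e^{i\xi L_T}]|\,\dd\xi\to0$.

The variable $L_{T+r}-L_r$ differs from $L_T$ by at most $r$, and its law under $\QQ^x$ is within $\delta_r(x)$ of the law of $L_T$ under $\QQ^\pi$. So the other two quantities are at most $\QQ^\pi(|L_T-\ell|\le a+r)+\delta_r(x)$ in absolute value. Let $T\to\infty$ and then $r\to\infty$.
\end{proof}

\begin{lemma}\label{lem:periph}
Let $g\ne0$ satisfy $|g|\le Ch$ and $P_1^{\lambda+i\xi}g=\omega e^qg$, where $\xi\in\RR$ and $|\omega|=1$. Then $\xi=0$, $\omega=1$, and $g$ is a multiple of $h$.
\end{lemma}

\begin{proof}
The function $f:=g/h$ is bounded and continuous, and $\QQ^y[e^{i\xi L_1}f(X_1)]=\omega f(y)$. Hence $|f|\le Q_n|f|\to\pi(|f|)$. Since $\pi$ has full support, $|f|$ is constant. Equality in the triangle inequality now gives $e^{i\xi L_1}f(X_1)=\omega f(y)$ a.s. By Lemma \ref{lem:basic}(d), $\xi=0$. Then $f$ is constant and $\omega=1$.
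\end{proof}

\section{Proof of Theorem \ref{thm:sharp}(a)}\label{sec:super}

Fix $\lambda>\lambda_c$, and let $q:=\Lambda(\lambda)>0$, $\beta:=\Lambda'(\lambda)$, $\sigma^2:=\Lambda''(\lambda)$ and $Z_t:=L_t-\beta t$. For $\xi\in\RR$, consider the semigroup on $B_b$ given by
\[
U^\xi_tf(x):=\EE_x\big[e^{\lambda L_t-qt}\,e^{i\xi Z_t}f(X_t)\big].
\]
By Proposition \ref{prop:ground}(d), $\|U_t^\xi\|\le\|U^0_t\|\le C$.

\begin{lemma}\label{lem:spec}
We have $\sigma^2>0$ and $\pi(1/h)=\frac\lambda q\,\pi(V/h)$. Moreover:
\begin{enumerate}[(a)]
\item $\|U_t^0-\Pi\|\to0$ as $t\to\infty$, where $\Pi f:=h\,\pi(f/h)$.
\item For each $R$ there are $c,C$ with $\|U^\xi_t\|\le Ce^{-c\xi^2t}$ for all $|\xi|\le R$ and $t\ge0$.
\item For each $v\in\RR$, $\sup_{0\le t\le T}\big\|U_t^{v/\sqrt T}-e^{-\sigma^2v^2t/(2T)}\,U^0_t\big\|\to0$ as $T\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Step 1.} We claim that $P_1^z-P_1$ is compact on $B_b$. A bounded sequence in $B_b$ has a subsequence $(f_n)$ that converges weak-$*$ in $L^\infty(m)$ to some $f\in B_b$. For $s>0$, the kernel of $P_s^z$ is absolutely continuous with respect to $m$. So $P_s^z(f_n-f)\to0$ pointwise, and uniformly on $K$ by Lemma \ref{lem:basic}(b). By the first formula in \eqref{eq:duh},
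\[
\|(P_1^z-P_1)(f_n-f)\|\le|z|\int_0^1\max_K|P_s^z(f_n-f)|\,\dd s\longrightarrow0.
\]

\medskip
\noindent\textit{Step 2.} Thus $U_1^\xi$ is the sum of a compact operator and an operator of norm $e^{-q}<1$. By (F3), its spectrum on the unit circle consists of isolated eigenvalues of finite multiplicity. They have no Jordan blocks, because the powers of $U_1^\xi$ are bounded. An eigenfunction $g$ for such an eigenvalue satisfies $|g|\le U^0_n|g|\le\|g\|(e^{-qn}+Ch)$ for all $n$, so Lemma \ref{lem:periph} applies. We conclude that $U_1^\xi$ has spectral radius less than $1$ for $\xi\ne0$. For $\xi=0$, the eigenvalue $1$ is algebraically simple and the rest of the spectrum lies in a smaller disc.

By (F3), for $z$ in a small disc around $\lambda$, we have $P^z_n=e^{n\Lambda(z)}(\Pi_z+O(e^{-cn}))$, with $\Lambda(z)$ and the rank-one projection $\Pi_z$ holomorphic. For real $z$ this is our function $\Lambda$, since $P_1^zh_z=e^{\Lambda(z)}h_z$. Writing $P^z_t=P^z_{t-n}P^z_n$ with $n=\lfloor t\rfloor$, and using $P_r^\lambda\Pi_\lambda=e^{qr}\Pi_\lambda$, we get
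\begin{equation}\label{eq:pert}
\big\|e^{-t\Lambda(z)}P^z_t-\Pi_\lambda\big\|\le C\big(|z-\lambda|+e^{-ct}\big),\qquad t\ge0.
\end{equation}

\medskip
\noindent\textit{Step 3.} If $f\in B_b$ has compact support, then $U^0_tf=hQ_t(f/h)\to h\,\pi(f/h)$ pointwise. For any $f\in B_b$, the second formula in \eqref{eq:duh} then gives
\[
\Pi_\lambda f=\lim_{t\to\infty}\lambda\int_0^te^{-qs}\,U^0_{t-s}(VP_sf)\,\dd s=\lambda h\,\pi\big(h^{-1}VG_qf\big).
\]
The measures $f\mapsto\lambda\pi(h^{-1}VG_qf)$ and $f\mapsto\pi(f/h)$ agree on compact sets, hence are equal. This proves (a), and $f=1$ gives the formula for $\pi(1/h)$.

\medskip
\noindent\textit{Step 4.} Fix $x$. By \eqref{eq:pert}, $\QQ^x[e^{\zeta L_t}]=e^{t(\Lambda(\lambda+\zeta)-q)}c_t(\zeta)$, where $c_t$ is holomorphic and $|c_t-1|\le\frac12$ on a fixed disc around $0$ for all large $t$. Cauchy's estimate for $\log c_t$ shows that $L_t$ has variance $\sigma^2t+O(1)$. This variance diverges by Lemma \ref{lem:anti}, so $\sigma^2>0$.

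For small $|\xi|$, (b) now follows from \eqref{eq:pert} and Taylor's formula. For each $\xi_0\ne0$, there is an $n$ such that $\|U_n^\xi\|\le\frac12$ for all $\xi$ near $\xi_0$. A finite covering completes (b). In (c), the range $t\le T^{1/4}$ is trivial because $|Z_t|\le t$. For $T^{1/4}\le t\le T$ and $\xi=v/\sqrt T$, use \eqref{eq:pert} together with
\[
t\big(\Lambda(\lambda+i\xi)-q-i\xi\beta\big)=-\frac{\sigma^2v^2t}{2T}+O(T^{-1/2}).\qedhere
\]
\end{proof}

The next proposition is a local limit theorem with an arbitrary event inserted in a window.

\begin{prop}\label{prop:llt}
Let $S/T\to0$. Uniformly over $x\in\cX$, $y\in\RR$, $0\le t\le T-S$ and $E\in\cF_{[t,t+S]}$,
\[
\PP_x(E,\,Z_T\ge y)=\frac{e^{-T(\lambda\beta-q)-\lambda y}}{\lambda\sigma\sqrt{2\pi T}}\Big(e^{-\frac{y^2}{2\sigma^2T}}\,\EE_x\big[e^{\lambda L_T-qT};E\big]+o(1)\Big).
\]
\end{prop}

\begin{proof}
Let $E'\in\cF_{[0,S]}$ be the event whose shift by $t$ is $E$, and define
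\[
W^\xi f(x):=\EE_x\big[e^{\lambda L_S-qS}e^{i\xi Z_S}f(X_S);\,E'\big].
\]
Then $\|W^\xi\|\le C$. The Cauchy--Schwarz inequality and $|e^{iu}-1|^2=2\,\mathrm{Re}(1-e^{iu})$ give $\|W^\xi-W^0\|^2\le C\|U^\xi_S-U_S^0\|$. For $\xi=v/\sqrt T$, this tends to $0$ by Lemma \ref{lem:spec}(c). By the Markov property,
\[
J(\xi):=\EE_x\big[e^{\lambda L_T-qT}e^{i\xi Z_T};E\big]=U_t^\xi\,W^\xi\,U^\xi_{T-t-S}1(x).
\]
So Lemma \ref{lem:spec} yields $|J(\xi)|\le Ce^{-c\xi^2(T-S)}$ on compact sets, and $J(v/\sqrt T)=e^{-\sigma^2v^2/2}J(0)+o(1)$ for each $v$. Both hold uniformly in $x$, $t$ and $E$. For $g\in\mathcal T$, dominated convergence gives
\begin{align*}
\sqrt T\,\EE_x\big[e^{\lambda L_T-qT}g(Z_T-y);E\big]&=\int\widehat g\Big(\frac v{\sqrt T}\Big)\,e^{-ivy/\sqrt T}J\Big(\frac v{\sqrt T}\Big)\,\dd v\\
&=\frac{\int g}{\sigma\sqrt{2\pi}}\,e^{-\frac{y^2}{2\sigma^2T}}\,J(0)+o(1),
\end{align*}
uniformly also in $y$. By Lemma \ref{lem:sandwich}, the equality of the outer terms extends to $g(u)=e^{-\lambda u}\one_{\{u\ge0\}}$. This is the claim.
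\end{proof}

\noindent\textit{Proof of Theorem \ref{thm:sharp}(a).} Let $E$ be the whole path space, and use $U^0_T1=\frac\lambda q\,\pi(V/h)\,h+o(1)$. \qed

\section{Proof of Theorem \ref{thm:sharp}(b), (c)}\label{sec:sub}

In this section $\beta_c>0$ and $\lambda=\lambda_c$. Thus $q=0$, and $\pi$ exists with $\pi(V)=\beta_c$. We first ignore the time horizon. By \eqref{eq:com},
\[
\varrho(x,\ell):=\frac{e^{\lambda\ell}\,\PP_x(\tau_\ell<\infty)}{h(x)}=\QQ^x\big[1/h(X_{\tau_\ell})\big]\in\Big[\frac1{\max_Kh},\frac1{\min_Kh}\Big].
\]

\begin{lemma}\label{lem:tail}
As $\ell\to\infty$, $\varrho(x,\ell)\to\pi(V/h)/\beta_c$ uniformly over $x\in\cX$.
\end{lemma}

\begin{proof}
If $X$ is recurrent, both sides equal $1$. Let $X$ be transient. We follow the classical Wiener--Ikehara argument. The bound on $\varrho$ gives $\PP_x(L_\infty\ge\ell)\le Ce^{-\lambda\ell}$. Hence $u_z(x):=\EE_x[e^{zL_\infty}]$ is a holomorphic $B_b$-valued function on $\{\mathrm{Re}\,z<\lambda\}$. The Markov property gives $u_z=1+zG_0(Vu_z)$. So $u_z|_K=(I-z\cB_0)^{-1}1$, which is meromorphic on $\mathbb C$.

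If $z=\lambda+i\xi$ is a pole, there is a bounded $g\ne0$ with $g=zG_0(Vg)$. Then $|g|\le CG_0(Vh)\le Ch$, and $P_1^zg=g$ by \eqref{eq:mart}. Lemma \ref{lem:periph} forces $\xi=0$. Since the eigenvalue $1/\lambda$ of $\cB_0$ is simple, there is a real constant $b$ such that, on $K$,
\[
u_z=\frac{b\lambda h}{\lambda-z}+R_z,
\]
with $z\mapsto R_z\in C(K)$ continuous on $\{\mathrm{Re}\,z\le\lambda\}$. For $g\in\mathcal T$, $x\in K$ and $\varepsilon>0$, Fubini's theorem gives
\begin{multline*}
\EE_x\big[e^{(\lambda-\varepsilon)L_\infty}g(L_\infty-\ell)\big]-b\lambda h(x)\int_0^\infty e^{-\varepsilon y}g(y-\ell)\,\dd y\\
=\int\widehat g(\xi)\,e^{-i\xi\ell}R_{\lambda-\varepsilon+i\xi}(x)\,\dd\xi.
\end{multline*}
The exponential tail bound and the decay of $g$ allow us to let $\varepsilon\downarrow0$. The Riemann--Lebesgue lemma in $C(K)$ then shows that $\EE_x[e^{\lambda L_\infty}g(L_\infty-\ell)]\to b\lambda h(x)\int g$ uniformly on $K$. By Lemma \ref{lem:sandwich}, $e^{\lambda\ell}\,\PP_x(L_\infty\ge\ell)\to b\,h(x)$ uniformly on $K$.

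Since $\{L_\infty\ge\ell+\varepsilon\}\subset\{\tau_\ell<\infty\}\subset\{L_\infty\ge\ell\}$ for all $\varepsilon>0$, we get $\varrho(\cdot,\ell)\to b$ uniformly on $K$. The identity $\varrho(x,\ell)=\QQ^x[\varrho(X_{\tau_0},\ell)]$ extends this to $\cX$. Finally, by Proposition \ref{prop:erg} and bounded convergence,
\[
\frac1\ell\int_0^\ell\varrho(x,\ell')\,\dd\ell'=\QQ^x\bigg[\frac{\int_0^{\tau_\ell}(V/h)(X_t)\,\dd t}{\int_0^{\tau_\ell}V(X_t)\,\dd t}\bigg]\longrightarrow\frac{\pi(V/h)}{\beta_c},
\]
which identifies $b$.
\end{proof}

\begin{prop}\label{prop:comp}
Let $\widehat\PP^\ell_x:=\PP_x(\,\cdot\,|\,\tau_\ell<\infty)$. Then $\widehat\PP^\ell_x\le C\,\QQ^x$ on $\cF_{\tau_\ell}$, with $C$ independent of $x$ and $\ell$. As $\ell\to\infty$,
\[
\widehat\PP^\ell_x(E,\,t<\tau_\ell\le T)-\QQ^x(E,\,t<\tau_\ell\le T)\longrightarrow0,
\]
uniformly over $0\le t\le T$, $E\in\cF_t$, and $x$ in compact sets.
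\end{prop}

\begin{proof}
By \eqref{eq:com}, the density of $\widehat\PP^\ell_x$ with respect to $\QQ^x$ on $\cF_{\tau_\ell}$ is $1/(h(X_{\tau_\ell})\varrho(x,\ell))$, which is bounded. For $0<a<\ell$, the density on $\cF_{\tau_{\ell-a}}$ is therefore $\varrho(X_{\tau_{\ell-a}},a)/\varrho(x,\ell)$. Given $\varepsilon>0$, Lemma \ref{lem:tail} lets us fix $a$ such that this ratio is within $\varepsilon$ of $1$ for all $\ell>a$. The two measures then agree up to $\varepsilon$ on $E\cap\{t<\tau_{\ell-a}\le T\}$.

This event differs from $E\cap\{t<\tau_\ell\le T\}$ only within $D_t\cup D_T$, where
\[
D_s:=\{\tau_{\ell-a}\le s<\tau_\ell\}=\{\ell-a\le L_s<\ell\}\in\cF_{\tau_\ell}.
\]
The set $D_s$ is empty for $s<\ell-a$. So $\sup_s\QQ^x(D_s)\to0$ by Lemma \ref{lem:anti}, and $\widehat\PP_x^\ell(D_s)\le C\,\QQ^x(D_s)$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{thm:sharp}(b).} We may assume that $T\ge\ell$, since otherwise both probabilities vanish. Write
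\[
\PP_x(L_T\ge\ell)=h(x)\,e^{-\lambda\ell}\varrho(x,\ell)\,\widehat\PP_x^\ell(0<\tau_\ell\le T),
\]
and apply Lemma \ref{lem:tail}, Proposition \ref{prop:comp} and Lemma \ref{lem:anti}. \qed

\medskip

\noindent\textit{Proof of Theorem \ref{thm:sharp}(c).} The first claim is the ergodic theorem. For the second, let $Z_t:=L_t-\beta_ct$, which has mean zero under $\QQ^\pi$. Set
\[
b:=\max_{0\le t\le T}\QQ^\pi[Z_t^+]=\frac12\max_{0\le t\le T}\QQ^\pi[|Z_t|].
\]
By Lemma \ref{lem:anti}, $b\to\infty$ as $T\to\infty$. We apply the second moment method to $Z_T^+$. The key fact is that $Z$ can increase only while $X$ is in $K$.

\medskip
\noindent\textit{Step 1.} Fix $r$ with $\max_K\delta_r\le\frac18$, and take $T$ so large that $b\ge r$. For $y\in K$ and $t\le T$, we compare $Z_t$ with $Z_{t+r}-Z_r$ as in Lemma \ref{lem:anti}. With Markov's inequality this gives
\begin{equation}\label{eq:quarter}
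\QQ^y(|Z_t|\ge17b)\le\tfrac18+\QQ^\pi(|Z_t|\ge16b)\le\tfrac14.
\end{equation}
Let $\vartheta_n:=\inf\{t:Z_t>34nb\}$, $n\ge0$. When $\vartheta_n$ is finite, $Z_{\vartheta_n}=34nb$, and $X_{\vartheta_n}\in K$ by right-continuity. The strong Markov property and \eqref{eq:quarter} give
\[
\tfrac34\,\QQ^y(\vartheta_1\le T)\le\QQ^y(Z_T\ge17b)\le\tfrac14,\qquad y\in K.
\]
Applying this at $\vartheta_0,\dots,\vartheta_{n-1}$, we find $\QQ^\pi(\vartheta_n\le T)\le3^{-n}$. Therefore
\begin{equation}\label{eq:second}
\QQ^\pi[(Z_t^+)^2]\le(34b)^2\sum_{n\ge0}(2n+1)3^{-n}\le(60b)^2,\qquad t\le T.
\end{equation}

\medskip
\noindent\textit{Step 2.} Choose $t\le T$ with $\QQ^\pi[Z_t^+]=b$. Let $Y$ and $Y'$ be independent, with the $\QQ^\pi$-laws of $Z_t$ and $Z_{T-t}$. Since $Y'$ is centered, Jensen's inequality gives $\EE[(Y+Y')^+]\ge b$. By \eqref{eq:second}, the $L^2$-norm of $(Y+Y')^+$ is at most $120b$.

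For $s>0$, the pair $(Z_t,\,Z_{T+s}-Z_{t+s})$ under $\QQ^\pi$ can be coupled to equal $(Y,Y')$ outside an event of probability at most $\pi(\delta_s)$. The sum of this pair is within $s$ of $Z_T$. By the Cauchy--Schwarz inequality,
\[
\QQ^\pi[Z_T^+]\ge b-120\,b\sqrt{\pi(\delta_s)}-s.
\]
Letting $T\to\infty$ and then $s\to\infty$, we get $\QQ^\pi[Z_T^+]/b\to1$. It remains to combine \eqref{eq:second} with $\QQ^\pi(Z_T>0)\ge\QQ^\pi[Z_T^+]^2/\QQ^\pi[(Z_T^+)^2]$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\noindent\textit{Proof of Theorem \ref{thm:main}(a).} We use the notation of Section \ref{sec:super}. By Proposition \ref{prop:llt} with $y=0$,
\begin{equation}\label{eq:ens}
\Pc(E)=\frac{\EE_x[e^{\lambda L_T-qT};E]}{h(x)\,\pi(1/h)}+o(1)=\frac{U^0_t\,W^0\,U^0_{T-t-S}1(x)}{h(x)\,\pi(1/h)}+o(1),
\end{equation}
uniformly over $t\le T-S$ and $E\in\cF_{[t,t+S]}$. If $T-t-S\ge r_T$, Lemma \ref{lem:spec}(a) lets us replace $U^0_{T-t-S}1$ by $\pi(1/h)\,h$. The last ratio then becomes $\QQ^x(E)$. If $t=T-S$, we replace $U^0_t$ by $\Pi$ instead, and the ratio becomes $\QQ^\pi[1/h(X_S);E']/\pi(1/h)$.

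For \eqref{eq:DF}, let $t=\alpha T$. On $\cF_t$, the density of $\Pc$ with respect to $\QQ^x$ is $D:=\PP_x(Z_T\ge0\,|\,\cF_t)/(M_t\,\PP_x(Z_T\ge0))$. We apply Theorem \ref{thm:sharp}(a) to both probabilities. For the first we use the starting point $X_t$, the horizon $T-t$ and $y=-Z_t$. This gives
\begin{equation}\label{eq:dens}
D=\frac{1+o(1)}{\sqrt{1-\alpha}}\,\exp\Big(-\frac{Z_t^2}{2\sigma^2(T-t)}\Big)+\frac{o(1)}{h(X_t)},
\end{equation}
with both $o(1)$ terms uniform over paths. The last term tends to $0$ in $L^1(\QQ^x)$, since $\QQ^x[1/h(X_t)]=U_t^01(x)/h(x)$ is bounded. Lemma \ref{lem:spec}(c), applied to the function $h$, shows that $Z_t/(\sigma\sqrt t)$ converges under $\QQ^x$ to a standard normal variable $N$. Hence
\[
\Delta(0,\alpha T)=\tfrac12\,\QQ^x[|D-1|]\longrightarrow\tfrac12\,\EE\Big[\Big|(1-\alpha)^{-1/2}e^{-\frac{\alpha N^2}{2(1-\alpha)}}-1\Big|\Big],
\]
which is the limit in \eqref{eq:DF}. \qed

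\medskip

For the rest of the section, let $\beta_c>0$, $\lambda=\lambda_c$ and $\QQ:=\QQ^x$. The next lemma takes the place of a local limit theorem. It rests on the fact that a symmetric function of many independent variables depends little on any one of them.

\begin{lemma}\label{lem:dec}
For every $\varepsilon>0$ there are $\varepsilon'>0$ and $T_0$ such that
\[
\big|\QQ(E,\,L_T\ge\ell)-\QQ(E)\,\QQ(L_T\ge\ell)\big|\le\varepsilon
\]
for all $T\ge T_0$, all $\ell\in\RR$, all closed intervals $I\subset[0,T]$ of length at most $\varepsilon'T$, and all $E\in\cF_I$.
\end{lemma}

\begin{proof}
\textit{Step 1.} Let $\omega(r):=\sup_{s\ge0}\QQ[\delta_r(X_s)]$. For $s\ge s_0$, we have $\QQ[\delta_r(X_s)]\le\pi(\delta_r)+\delta_{s_0}(x)$. For $s\le s_0\le r$, the inequality $\delta_{u+u'}\le Q_u\delta_{u'}$ and monotonicity give $\QQ[\delta_r(X_s)]\le\QQ[\delta_{r-s_0}(X_{s_0})]$. Letting $r\to\infty$ and then $s_0\to\infty$, we see that $\omega(r)\to0$.

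Consider the pieces of the path on $n$ intervals at mutual distances at least $r$. By the Markov property and induction, their joint law is within $2n\,\omega(r)$ of the product of its marginals. A piece on an interval contained in $[r,\infty)$ has a law within $\omega(r)$ of its stationary law.

\medskip
\noindent\textit{Step 2.} Fix an integer $k\ge2$ and $r>0$. Let $\varepsilon':=1/(4k)$ and $T>8kr$. We enlarge $I$ to have length exactly $\varepsilon'T$. On the side of $I_1:=I$ with more room, we place intervals $I_2,\dots,I_k$ of the same length, so that $I_1\cup\dots\cup I_k$ is an interval of length $T/4$ in $[0,T]$. At most two further intervals complete a partition of $[0,T]$.

Shorten each interval of the partition by $r$ at both ends, discarding those that are too short. Let $Y_j$ be the increment of $L$ over the shortened $I_j$, and let $Y_0$ be the total increment over the other shortened intervals. Then $0\le L_T-\sum_{j=0}^kY_j\le2(k+2)r$. By Lemma \ref{lem:anti}, we may replace $\{L_T\ge\ell\}$ by
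\[
\Gamma:=\{Y_0+Y_1+\dots+Y_k\ge\ell\}
\]
with an error that tends to $0$ as $T\to\infty$, uniformly in $\ell$, $I$ and $E$.

\medskip
\noindent\textit{Step 3.} The whole interval $I$ and the other shortened intervals are at mutual distances at least $r$, and all shortened intervals lie in $[r,\infty)$. By Step 1, at a cost of $Ck\,\omega(r)$ in total variation, we may assume that $Y_0,(\one_E,Y_1),Y_2,\dots,Y_k$ are independent and that $Y_1,\dots,Y_k$ have the same law. Call this modified law $\mathbf P$.

The variables $\zeta_j:=\mathbf P(\Gamma\,|\,Y_j)-\mathbf P(\Gamma)$, $1\le j\le k$, are projections of $\one_\Gamma$ onto mutually orthogonal subspaces of $L^2(\mathbf P)$. By symmetry they have equal norms, so Bessel's inequality gives $\|\zeta_1\|_{L^2}\le k^{-1/2}$. The covariance of $\one_E$ and $\one_\Gamma$ equals $\mathbf P[\one_E\zeta_1]$, and so is at most $k^{-1/2}$ in absolute value. We finish by choosing $k$, then $r$, then $T_0$ large.
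\end{proof}

\noindent\textit{Proof of Theorem \ref{thm:main}(b)--(d).} Let $\beta\le\beta_c$, $\ell:=\beta T$ and $p_T:=\QQ(\tau\le T)$. By Theorem \ref{thm:sharp}(c) and Lemma \ref{lem:anti}, $\liminf p_T>0$, and $p_T\to1$ if $\beta<\beta_c$. Note that $\Pc=\widehat\PP^\ell_x(\,\cdot\,|\,\tau\le T)$. So Proposition \ref{prop:comp} gives $\Pc\le C\,\QQ$ on $\cF_\tau$ for large $T$, and
\begin{equation}\label{eq:key}
\Pc(E,\,\tau>t)=p_T^{-1}\,\QQ(E,\,t<\tau\le T)+o(1),
\end{equation}
uniformly over $0\le t\le T$ and $E\in\cF_t$.

\smallskip
\noindent\textit{(d).} By Proposition \ref{prop:erg}, $\tau/T\to\beta/\beta_c$ in probability under $\QQ$, hence under $\Pc$. The conditioning event belongs to $\cF_\tau$, so the claim about the process after $\tau$ is the strong Markov property. Now let $t':=t+S$ and $E\in\cF_{[t,t']}$. We have
\[
\{t'<\tau\le T\}=\{L_T\ge\ell\}\setminus\{L_{t'}\ge\ell\},
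\]
and the last event is empty unless $t'\ge\beta T$. Lemma \ref{lem:dec}, used with the horizons $T$ and $t'$, gives $\QQ(E,\,t'<\tau\le T)=\QQ(E)\,\QQ(t'<\tau\le T)+o(1)$ uniformly. Two applications of \eqref{eq:key} yield \eqref{eq:before}.

\smallskip
\noindent\textit{(b).} This follows from \eqref{eq:before}, since $\Pc(\tau>\alpha T+S)\to1$.

\smallskip
\noindent\textit{(c).} As $p_T\to1$, \eqref{eq:key} gives $\Pc(E)\ge\QQ(E)-\QQ(\tau\le t)-o(1)$ for all $E\in\cF_t$. Hence $\Delta(0,t)\le\QQ(\tau\le t)+o(1)$ uniformly, which proves the first claim. For the reverse inequality, fix $a>0$ and take $E=\{L_t\ge\ell+a\}$. By Lemma \ref{lem:anti}, $\QQ(E)=\QQ(\tau\le t)-o(1)$ uniformly in $t$. By Theorem \ref{thm:sharp},
\[
\Pc(E)\le\frac{\PP_x(L_T\ge\ell+a)}{\PP_x(L_T\ge\ell)}\longrightarrow e^{-\lambda_ca}.
\]
If $X$ is transient, then $\lambda_c>0$, and we let $a\to\infty$. \qed

\section{Proofs of Theorems \ref{thm:crit} and \ref{thm:BM}}\label{sec:crit}

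In this section $h:=h_{\lambda_c}$.

\medskip

\noindent\textit{Proof of Theorem \ref{thm:crit}. (a).} The first claim is in Proposition \ref{prop:ground}(b). Let $X$ be transient. The equation for $\eta$ says that $\eta$ is carried by $K$ and that $\eta\cB_0=\eta/\lambda_c$. So $\eta$ exists and is unique by (F2). Applying $\eta$ to $(\cB_0-\cB_q)h^{(q)}$ gives
\[
\frac1{\lambda_c}-\frac1{\psi(q)}=\frac1{\eta(h^{(q)})}\int_0^\infty(1-e^{-qt})\,\eta\big(P_t(Vh^{(q)})\big)\,\dd t.
\]
Put $k(t):=\lambda_c^2\,\eta(P_t(Vh))/\eta(h)$. By positivity, as $q\downarrow0$,
\begin{equation}\label{eq:psi}
\psi(q)-\lambda_c=\frac{\psi(q)}{\lambda_c}\Big(1+O\big(\max_K|h^{(q)}-h|\big)\Big)\int_0^\infty(1-e^{-qt})\,k(t)\,\dd t.
\end{equation}
Dividing by $q$ and using monotone convergence, we obtain
\begin{equation}\label{eq:betac}
\frac1{\beta_c}=\int_0^\infty t\,k(t)\,\dd t\in[1,\infty].
\end{equation}
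Since $h$ is bounded above and below on $K$, this is finite exactly when $\eta(H)$ is.

\smallskip
\noindent\textit{(b).} The measure $\nu$ is invariant, hence equivalent to $m$. If $X$ is recurrent, then $H=\infty$ and both conditions fail. If $X$ is transient, the symmetry of $G_0$ shows that $\eta$ is proportional to $Vh\,\nu$, and (a) applies.

By \eqref{eq:duh}, $(P_t^\lambda)$ is the self-adjoint semigroup on $L^2(\nu)$ generated by $\mathcal L+\lambda V$, where $\mathcal L$ generates $(P_t)$. So $\nu':=h_\lambda^2\nu$ is reversible for $\QQ_\lambda$. Letting $t\to\infty$ in the detailed balance relation gives $\nu'(D)\pi_\lambda(D')=\nu'(D')\pi_\lambda(D)$ for compact $D,D'$. Hence $\nu'$ and $\pi_\lambda$ are proportional.

By symmetry and interpolation, the $L^2(\nu)$-norm of $P_t^\lambda$ is at most $\|P_t^\lambda1\|\le Ce^{t\Lambda(\lambda)}$ for $\lambda>\lambda_c$. Thus $\Lambda(\lambda)\ge\langle\mathcal Lf,f\rangle+\lambda\langle Vf,f\rangle$ for all unit vectors $f$ in the domain of $\mathcal L$. That domain is dense, so $\beta_*\ge\operatorname{ess\,sup}V$. The reverse inequality is clear.

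\smallskip
\noindent\textit{(c).} The functions $P_1V$ and $y\mapsto\PP_y(|X_1|\le1)$ are positive and continuous. By translation invariance, uniformly over $x\in K$ and $t\ge0$,
\begin{gather*}
P_{t+1}V(x)\ge c\,\PP_0(|X_t|\le1),\\
\PP_0(|X_{t+1}|\le1)\ge c\,\PP_0(X_t\in K-K)\ge c\,P_tV(x).
\end{gather*}
If the integral in (c) converges, then $H$ is bounded on $K$, and in particular $X$ is transient. Otherwise $H=\infty$ on $K$. Now apply (a). \qed

\medskip

The fluctuations of $\tau_\ell$ are determined by the tail of $k$. We state this for general processes.

\begin{prop}\label{prop:fluct}
Let $\bar k(t):=\max_KP_tV$, and suppose that $\int_0^\infty t\,\bar k(t)\,\dd t<\infty$. Suppose also that one of the following holds, where $k_0>0$.
\begin{enumerate}[(i)]
\item $k(t)\sim k_0t^{-1-\gamma}$ with $\gamma\in(1,2)$. Set $a_\ell:=(k_0\Gamma(-\gamma)\ell)^{1/\gamma}$.
\item $k(t)\sim k_0t^{-3}$. Set $\gamma:=2$ and $a_\ell:=\frac12(k_0\,\ell\log\ell)^{1/2}$.
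\item $\int_0^\infty t^2\,\bar k(t)\,\dd t<\infty$. Then $\psi''(0)$ exists and is negative. Set $\gamma:=2$ and $a_\ell:=(|\psi''(0)|\,\ell/2)^{1/2}$.
\end{enumerate}
Then the law of $(\tau_\ell-\ell/\beta_c)/a_\ell$ tends to $F_\gamma$, under each $\QQ^x_{\lambda_c}$ and under $\QQ_{\lambda_c}^{\pi_{\lambda_c}}$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:crit}(a), the transition occurs. Since $\{\tau_\ell\le t\}=\{L_t\ge\ell\}$, Lemma \ref{lem:anti} lets us work with one measure $\QQ:=\QQ^x_{\lambda_c}$, $x\in K$. Let $\Psi(q):=\lambda_c+q/\beta_c-\psi(q)$. By \eqref{eq:lap},
\[
\QQ\big[e^{-q(\tau_\ell-\ell/\beta_c)}\big]=(1+o(1))\,e^{\ell\Psi(q)}\quad\text{as }q\downarrow0,\text{ uniformly in }\ell.
\]
By (F5), it suffices to show that $\ell\,\Psi(\theta/a_\ell)\to\theta^\gamma$ for all $\theta>0$.

We have $\|\cB_0-\cB_q\|=O(q)$, so $\psi(q)-\lambda_c$ and $\max_K|h^{(q)}-h|$ are $O(q)$ by (F3). Then \eqref{eq:psi} and \eqref{eq:betac} give
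\[
\Psi(q)=\int_0^\infty(e^{-qt}-1+qt)\,k(t)\,\dd t+O(q^2).
\]
This is asymptotic to $k_0\Gamma(-\gamma)q^\gamma$ in case (i), and to $\frac{k_0}2q^2\log(1/q)$ in case (ii). Both cases follow.

In case (iii), $q\mapsto\cB_q$ is $C^2$ on $[0,\infty)$. By (F3), so are $\psi$ and $q\mapsto h^{(q)}|_K$. Thus $\Psi(q)=-\frac12\psi''(0)q^2+o(q^2)$, and by concavity we only need to exclude $\psi''(0)=0$. Suppose that it vanishes. Write $h^{(q)}/h=e^{qf+O(q^2)}$ on $K$ with $f\in C(K)$, and let
\[
Y_\ell:=\tau_\ell-\ell/\beta_c-f(X_{\tau_\ell})+f(x).
\]
By \eqref{eq:lap}, $\limsup_{q\downarrow0}q^{-2}|\QQ[e^{-qY_\ell}]-1|\le C$, with $C$ independent of $\ell$. Each $Y_\ell$ is bounded below, so monotone convergence gives $\QQ[Y_\ell]=0$. Fatou's lemma, applied to $q^{-2}(e^{-qY_\ell}-1+qY_\ell)$, then gives $\QQ[Y_\ell^2]\le2C$. But $|L_{\ell/\beta_c}-\ell|\le|\tau_\ell-\ell/\beta_c|$, so the variables $L_{\ell/\beta_c}-\ell$ are tight. This contradicts Lemma \ref{lem:anti}.
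\end{proof}

\noindent\textit{Proof of Theorem \ref{thm:BM}.} The integral equation for $h_\lambda$ implies $(\frac12\nabla^2+\mu\cdot\nabla+\lambda V)h_\lambda=\Lambda(\lambda)h_\lambda$ in the sense of distributions. So $h_\lambda\in W^{2,p}_{\mathrm{loc}}$ for all $p<\infty$. It\^o's formula for such functions gives $\dd M_t=M_t\nabla\log h_\lambda(X_t)\cdot\dd B_t$. By Girsanov's theorem, the new drift is $\mu+\nabla\log h_\lambda=\nabla\log\phi_\lambda$.

For $t\ge1$, both $\PP_0(|X_t|\le1)$ and $\bar k(t)$ are comparable to $t^{-d/2}e^{-|\mu|^2t/2}$. By Theorem \ref{thm:crit}(c), the transition occurs exactly when $\mu\ne0$ or $d\ge5$. If $\mu\ne0$ or $d\ge7$, case (iii) of Proposition \ref{prop:fluct} applies. If $\mu=0$, then
\[
k(t)\sim\frac{\lambda_c^2\int Vh\,\dd x}{\eta(h)}\,(2\pi t)^{-d/2}.
\]
This is case (i) with $\gamma=\frac32$ for $d=5$, and case (ii) for $d=6$. We have proved (a).

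By \eqref{eq:key}, $\Pc(\tau\le t)=\QQ^x_{\lambda_c}(\tau\le t)/p_T+o(1)$. Here $p_T\to F_\gamma(0)=1/\gamma$ if $\beta=\beta_c$, and $p_T\to1$ if $\beta<\beta_c$. With Theorem \ref{thm:main}(c), this gives (b) and the first sentence of (c).

For the mixture, we split according to the value of $\tau$. The event $\{\tau\le t\}$ belongs to $\cF_t$ and is contained in $\{A_T\ge\beta\}$. On it, the increments after $t$ have exactly their unconditioned law. The event $\{t<\tau\le t+S\}$ has vanishing probability, because $F_\gamma$ is continuous. On $\{\tau>t+S\}$ we use \eqref{eq:before} and $\delta_t(x)\to0$. \qed

\section{Further consequences}\label{sec:cor}

We first extend the result on occupation measures in \cite[Theorem 1.2]{BSS}.

\begin{cor}
In the setting of Theorem \ref{thm:main}, let $\alpha_c:=\beta/\beta_c$ if $\beta<\beta_c$, and $\alpha_c:=1$ otherwise. Let $\alpha\in(0,1]$ and $f\in B_b$. If $\alpha>\alpha_c$, assume that $X$ is transient and that $f$ has compact support. Then
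\[
\frac1T\int_0^{\alpha T}f(X_t)\,\dd t\longrightarrow\min(\alpha,\alpha_c)\,\pi_\lambda(f)\quad\text{in }\Pc\text{-probability}.
\]
\end{cor}

\begin{proof}
Let $\alpha<\alpha_c$. By \eqref{eq:dens} or \eqref{eq:key}, events in $\cF_{\alpha T}$ with vanishing $\QQ^x_\lambda$-probability have vanishing $\Pc$-probability. So Proposition \ref{prop:erg} gives the claim. It extends to $\alpha=\alpha_c$ because $f$ is bounded. For $\alpha>\alpha_c$, we use Theorem \ref{thm:main}(d). By Lemma \ref{lem:basic}(c), the time spent in the support of $f$ after $\tau$ has bounded expectation.
\end{proof}

Next, we show that there is nothing to condition on above $\beta_*$.

\begin{lemma}\label{lem:null}
If $\beta>\beta_*$, then $\PP_x(A_T\ge\beta)=0$ for all $x$ and all large $T$.
\end{lemma}

\begin{proof}
Suppose that $\PP_x(A_T\ge\beta)>0$ for some $x$ and $T>1$. The function
\[
y\mapsto\PP_y(L_T-L_1\ge\beta T-1,\ X_{T+1}\in K)
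\]
has the form $P_1g$ with $g\ge0$, and it is positive at $x$. So it is at least some $c>0$ on $K$. By the Markov property, $\EE_y[e^{\lambda L_{n(T+1)}}]\ge(c\,e^{\lambda(\beta T-1)})^n$ for $y\in K$. Letting $n\to\infty$ and then $\lambda\to\infty$ gives $\beta_*\ge(\beta T-1)/(T+1)$. This bounds $T$.
\end{proof}

We end with the model of \cite{KKA}, where the critical values below were first computed (for the generator $\nabla^2$).

\begin{exm}\label{ex:ball}
Let $X$ be a standard Brownian motion in $\RR^d$, $d\ge5$, and let $V$ be the indicator of the unit ball $D$. By uniqueness, $h=h_{\lambda_c}$ is radial. We normalize it to equal $r^{2-d}$ for $r=|x|\ge1$. With $n:=d/2-1$ and $j:=\sqrt{2\lambda_c}$, it equals $r^{-n}J_n(jr)/J_n(j)$ inside $D$. Matching derivatives at $r=1$ gives $J_{n-1}(j)=0$, and positivity makes $j$ the first positive zero of this Bessel function. Then $\int_0^1h^2r^{d-1}\,\dd r=\frac12$ and $\int_1^\infty h^2r^{d-1}\,\dd r=\frac1{d-4}$, so
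\[
\beta_c=\pi_{\lambda_c}(D)=\frac{d-4}{d-2}.
\]
For $d=5$ we have $\lambda_c=\pi^2/2$ and $h=(\sin\pi r-\pi r\cos\pi r)/(\pi r^3)$ in $D$. At $x=0$, the constant in Theorem \ref{thm:sharp}(b) is $h(0)\int_Dh/\int_Dh^2=\frac{\pi^2}3\cdot\frac6{\pi^2}=2$. Since $F_{3/2}(0)=\frac23$,
\[
\PP_0(A_T\ge\beta)\sim2\,e^{-\pi^2\beta T/2}\quad\big(0<\beta<\tfrac13\big),\qquad\PP_0\big(A_T\ge\tfrac13\big)\sim\tfrac43\,e^{-\pi^2T/6}.
\]
\end{exm}

\end{document}
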